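\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\CR}{C_{\mathcal R}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Proper solutions of the $1/H$-flow and the isoperimetric constant of balls}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two theorems of Benatti, Mari, Rigoli, Setti and Xu on the
existence and optimal growth of the weak inverse mean curvature flow issuing from a point.
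Both growth estimates come from one differential inequality, and the sharp gradient estimate
comes from a two-point maximum principle. No $p$-harmonic functions are used. When
$\Ric\ge0$, the argument needs only superlinear volume growth to produce a proper flow.
\end{abstract}

\tableofcontents

\section{Introduction}

Huisken and Ilmanen \cite{HI} showed that the weak Inverse Mean Curvature Flow (IMCF) has proper
solutions on any complete manifold carrying a proper subsolution. Such a barrier is rarely at hand
when only curvature or isoperimetric bounds are known. In two settings of this kind, Benatti, Mari,
Rigoli, Setti and Xu \cite{BMRSX} constructed a proper flow issuing from a point and found its
optimal growth rate, by two different methods. The aim of this paper is to obtain both of their
theorems from a single elementary estimate.

\subsection{Main theorems}

Throughout, $(M,g)$ is a smooth, complete, connected, noncompact manifold of dimension $n\ge2$, and
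$o\in M$ is fixed. We write $r=d(\cdot,o)$, $B_R=B_R(o)$, $P(E)$ for the perimeter of $E$, and
$E_t=\{u<t\}$. The symbols $c(n)$, $C(n)$ stand for positive dimensional constants, which may change
from line to line.

A locally Lipschitz function $u$ on an open set $O$ is a \emph{weak IMCF} if
\begin{equation}\label{eq:weak}
  \int_O\Big(|\D v|-|\D u|+(v-u)|\D u|\Big)\ge0
\end{equation}
for every locally Lipschitz $v$ with $\{v\ne u\}\Subset O$. By \cite[Lemma 1.1]{HI}, this is
equivalent to the definition through the sets $E_t$ adopted in \cite{BMRSX}. An \emph{IMCF core} with
pole $o$ is a weak IMCF on $M\backslash\{o\}$ with $u-(n-1)\log r\to0$ at $o$. It is \emph{proper} if
$E_t\Subset M$ for every $t$.

The results to be proved are \cite[Theorems 1.1 and 1.2]{BMRSX}.

\begin{theorem}\label{thm:ric}
Let $\Ric\ge0$, and assume that for some $b\in(1,n]$ and $\CR>0$
\begin{equation}\label{eq:rd}
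  |B_t|\ge\CR\,(t/s)^b\,|B_s|\qquad\forall\,t\ge s>0 .
\end{equation}
Then $M$ has exactly one proper IMCF core $u$ with pole $o$. For a constant
$C=C(n,b,\CR,|B_1|)$, it satisfies
\[
  u\ge(n-1)\log r-C\ \ \text{in }B_1\backslash\{o\},\qquad
  u\ge(b-1)\log r-C\ \ \text{in }M\backslash B_1 .
\]
Moreover,
\begin{equation}\label{eq:grad}
  |\D u|\le(n-1)e^{-\frac u{n-1}}\qquad\text{in }M\backslash\{o\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:isop}
Assume that $P(E)\ge c_I|E|^{\frac{n-1}n}$ for some $c_I>0$ and all $E\Subset M$. Then $M$ has exactly
one proper IMCF core $u$ with pole $o$, and
\[
  u\ge(n-1)\log r-C(n,c_I)\qquad\text{in }M\backslash\{o\}.
\]
\end{theorem}

We derive both from a statement that involves no curvature. Define
\[
  I(R)=\inf\Big\{P(E)\,|E|^{-\frac{n-1}n}\ :\ E\Subset B_R,\ |E|>0\Big\},\qquad
  \Theta(s)=\inf_{R\ge s}R^{n-1}I(R)^n .
\]

\begin{theorem}\label{thm:general}
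If $\Theta(s)\to\infty$ as $s\to\infty$, then $M$ has exactly one proper IMCF core $u$ with pole $o$,
and
\begin{equation}\label{eq:growth}
  u\ge\log\Theta(r)-C(n)\qquad\text{in }M\backslash\{o\}.
\end{equation}
\end{theorem}

In Theorem \ref{thm:isop} we have $\Theta(s)\ge c_I^ns^{n-1}$. When $\Ric\ge0$, a classical local
isoperimetric inequality gives $R^{n-1}I(R)^n\ge c(n)|B_R|/R$. This accounts for all the growth
estimates above. We prove \eqref{eq:grad} separately, for an arbitrary proper core.

\subsection{Earlier work and idea of the proof}

Moser \cite{Moser} constructed the weak IMCF as a limit of logarithms of $p$-harmonic functions, and
the method was carried to manifolds in \cite{KN,MRS}. Mari, Rigoli and Setti \cite{MRS} stated
Theorem \ref{thm:ric} and proved the sharp gradient bound for $p$-Green kernels that underlies
\eqref{eq:grad}. Their properness argument had a gap, and \cite{BMRSX} supplies a new one. That proof
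of Theorem \ref{thm:ric} combines a global weighted Sobolev inequality, a Harnack inequality with
controlled constant as $p\to1$, the connectedness of annuli and a chaining argument. The behavior at
the pole is then found from the asymptotics of the Green kernel, a blow-up and a Liouville theorem.

The second line of work is the closest to ours. Xu \cite{Xu} obtained proper flows from isoperimetric
assumptions by attaching cones to large domains and studying the volume of $E_t\backslash B_s$ as a
function of $s$. The proof of Theorem \ref{thm:isop} in \cite{BMRSX} starts Xu's flows from small
balls, improves his diameter bound by an induction on scales, and controls the pole by barriers built
with minimizing hulls. More recently, Xu's estimate has been carried to continuous metrics \cite{FGP},
and local $p$-harmonic approximation has been established in \cite{CL}.

We take the conic cutoff and the use of a differential inequality in $s$ from \cite{Xu}, and the
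approximation by flows from small balls from \cite{BMRSX}. We make two changes. First, we replace the
volume by
\[
  W(s)=\int_{E_t\cap\{r>s\}}e^{-u}.
\]
For a smooth flow, the field $e^{-u}\D u/|\D u|$ is well known to be divergence free; compare
\cite[Section 3]{CL}. Hence $|W'(s)|$ controls the area outside $B_s$ of \emph{every} level set up to
time $t$. This gives a closed inequality for $W$, and no induction is needed. Second, we apply the
isoperimetric inequality only in a ball whose radius is comparable to that of $E_t$. This is why the
same estimate covers Theorem \ref{thm:ric}.

For \eqref{eq:grad} we use the method of doubling variables \cite{CIL}, in the Riemannian form
familiar from \cite{AC,AX}. We use no result of \cite{BMRSX} or \cite{MRS}, nor the existence theorem
of \cite{Xu}. The estimates for $p$-Green kernels and the theorem on outer obstacles in \cite{BMRSX}
are separate results, which we do not address.

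\section{Preliminaries}

\subsection{Weak solutions}

We need four standard facts from the theory of Huisken and Ilmanen; see also the summary in
\cite[Section 2]{Xu}.
\begin{enumerate}[label=(H\arabic*),itemsep=0pt]
\item\label{H1} \emph{Existence} \cite[Theorem 3.1]{HI}. Let $N$ be a complete connected manifold
carrying, outside a compact set, a smooth proper solution of $\diver(\D w/|\D w|)=|\D w|>0$ with
$w\to+\infty$ at infinity. For each smooth domain $E_0\Subset N$ there is a proper, locally Lipschitz
$u\ge0$ on $N\backslash E_0$ that vanishes on $\p E_0$ and is a weak IMCF in
$N\backslash\overline{E_0}$. If $K\Subset O\Subset N\backslash\overline{E_0}$ with $O$ open, then
$\sup_K|\D u|$ is bounded in terms of $K$ and the metric on $O$ only.
\item\label{H2} \emph{Compactness} \cite[Theorem 2.1]{HI}. A locally uniform limit of weak IMCFs with
locally uniformly bounded gradients is a weak IMCF.
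\item\label{H3} \emph{Comparison} \cite[Theorem 2.2(i)]{HI}. If $u,v$ are weak IMCFs in an open set
$O\subset M$ and $\{v>u\}\Subset O$, then $v\le u$.
\item\label{H4} If $u$ is a weak IMCF and $T\in\R$, then so are $u+T$ and $\min\{u,T\}$.
\end{enumerate}

Write $H[\zeta]=\diver(\D\zeta/|\D\zeta|)$. The following pointwise form of the comparison principle
says that weak solutions are viscosity solutions.

\begin{lemma}\label{lem:touch}
Let $u$ be a weak IMCF near $x$, and let $\zeta$ be a $C^2$ function with $\D\zeta(x)\ne0$. If
$u-\zeta$ has a local maximum at $x$, then $H[\zeta]\ge|\D\zeta|$ at $x$. If it has a local minimum,
then $H[\zeta]\le|\D\zeta|$ at $x$.
\end{lemma}

\begin{proof}
Suppose that $x$ is a local maximum and $H[\zeta]<|\D\zeta|$ at $x$. Adding $d(\cdot,x)^4$ to $\zeta$
makes the maximum strict. Fix a small closed ball around $x$ on which $\D\zeta\ne0$ and
$H[\zeta]<|\D\zeta|$. After adding a constant to $\zeta$, the function $w=(u-\zeta)_+$ on this ball is
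not identically zero, is supported in the interior, and is so small that
$(1+w/2)H[\zeta]<|\D\zeta|$. Put $\nu=\D\zeta/|\D\zeta|$. On $\{w\ne0\}$ we have
$|\D u|\ge|\D\zeta|+\langle\nu,\D w\rangle$. Thus \eqref{eq:weak} with $v=u-w$ gives
\begin{align*}
  0\ge\int_{\{w\ne0\}}\Big((1+w)|\D u|-|\D\zeta|\Big)
  &\ge\int\Big(w|\D\zeta|+\big\langle\nu,\D(w+\tfrac12w^2)\big\rangle\Big)\\
  &=\int w\Big(|\D\zeta|-(1+\tfrac12w)H[\zeta]\Big)>0,
\end{align*}
which is absurd. At a minimum, subtract $d(\cdot,x)^4$ and take $w=-(\zeta-u)_+$ with $|w|$ small. The
same computation applies, and both factors in the last integral change sign.
\end{proof}

\subsection{The isoperimetric constant of balls}

By the coarea formula, every Lipschitz $\psi:M\to[0,1]$ with compact support in $B_R$ satisfies
\begin{equation}\label{eq:sob}
  I(R)\,\big|\{\psi=1\}\big|^{\frac{n-1}n}\le\int|\D\psi| .
\end{equation}
The next lemma is classical; see for instance \cite{DWZ}. For completeness we prove it by the argument
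of Balogh and Krist\'aly \cite{BK}. It uses the Brunn--Minkowski inequality \cite{CMS,Sturm}: if
$\Ric\ge0$, the sets $A_0,A_1$ are compact and nonempty, and $A_s$ is the set of points at time $s$ on
minimizing geodesics $[0,1]\to M$ from $A_0$ to $A_1$, then
$|A_s|^{1/n}\ge(1-s)|A_0|^{1/n}+s|A_1|^{1/n}$.

\begin{lemma}\label{lem:ball}
If $\Ric\ge0$, then $I(R)\ge c(n)|B_R|^{1/n}/R$ for all $R>0$.
\end{lemma}

\begin{proof}
By approximation it suffices to consider smooth $E\Subset B_R$. Take $A_0=\overline E$ and
$A_1=\overline{B_{3R}}$. Then $A_s$ lies within distance $4Rs$ of $\overline E$, so
$|A_s|\le|E|+4RsP(E)+o(s)$. Letting $s\to0$,
\[
  \frac{4R}n\,P(E)\,|E|^{-\frac{n-1}n}\ge|B_{3R}|^{1/n}-|B_R|^{1/n}.
\]
If $r(y)=2R$, then $B_R(y)\subset B_{3R}\backslash B_R$, and Bishop--Gromov gives
$|B_R(y)|\ge3^{-n}|B_{3R}(y)|\ge3^{-n}|B_R|$. Hence $|B_{3R}|\ge(1+3^{-n})|B_R|$, and the lemma follows.
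\end{proof}

\section{Growth estimates for IMCF cores}

In this section we assume that $\Theta(s)\to\infty$. Since $I$ is non-increasing, $I$ and $\Theta$ are
then positive everywhere. Fix $\delta\in(0,1)$, smaller than the injectivity radius at $o$, such that
\begin{equation}\label{eq:delta}
  \Big|\Delta r-\frac{n-1}r\Big|<\frac12\ \ \text{for }0<r\le\delta,\qquad
  P(B_s)\le C(n)s^{n-1}\ \ \text{for }s\le\delta .
\end{equation}

\subsection{The approximating flows}

Given $\rho<\delta/2$, set $L=1/\rho$ and choose a smooth connected domain $\Omega$ with
$B_L\Subset\Omega\Subset B_{2L}$. Near $\p\Omega$ use normal collar coordinates, and let $1/z$ be the
distance to $\p\Omega$. The conic metric $dz^2+z^2g|_{\p\Omega}$ is larger than $g$ for large $z$.
Interpolating between the two, we obtain a complete metric $\tilde g$ on $\Omega$, conic for large $z$,
such that
\[
  \tilde g\ge g\ \ \text{in }\Omega,\qquad \tilde g=g\ \ \text{in }B_L .
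\]
Diagonalizing $\tilde g$ with respect to $g$ shows that, for every Lipschitz $\psi$,
\begin{equation}\label{eq:metrics}
  |\D\psi|_g\,dV_g\le|\tilde\D\psi|_{\tilde g}\,dV_{\tilde g}.
\end{equation}
The function $(n-1)\log z$ is a smooth solution on the cone. So \ref{H1}, followed by the addition of
a constant, gives a proper function $u_\rho$ on $\Omega\backslash B_\rho$ which is a weak IMCF for
$\tilde g$ in $\Omega\backslash\overline{B_\rho}$ and satisfies
\[
  u_\rho\ge(n-1)\log\rho,\quad\text{with equality on }\p B_\rho .
\]
Here is the key estimate. Balls, volumes and integrals refer to $g$ unless otherwise stated.

\begin{proposition}\label{prop:key}
If $2\rho\le r(x)\le L$, then $u_\rho(x)\ge\log\Theta(r(x))-C(n)$.
\end{proposition}

\begin{proof}
Write $u=u_\rho$, fix $t>u(x)$, and set
\[
  R=\min\Big\{L,\ \sup_{E_t}r\Big\},\qquad I=I(2R),\qquad W(s)=\int_{E_t\cap\{r>s\}}e^{-u}.
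\]
Then $R\ge r(x)\ge2\rho$. Also $E_t\Subset B_{2R}$: this is clear if $R<L$, and follows from
$\Omega\Subset B_{2L}$ if $R=L$. The function $W$ is positive and non-increasing on $(\rho,R)$. In the
two claims below, $s\in(\rho,R)$ is any point where $W$ is differentiable.

\medskip\noindent\textbf{Claim 1.} For every $\tau\le t$,
\[
  I\,\big|E_\tau\cap\{r>s\}\big|^{\frac{n-1}n}\le2e^\tau|W'(s)| .
\]

\noindent\textit{Proof.} For $0<h<R-s$ let $\varphi=\min\{1,(r-s)_+/h\}$. Let $\chi:\R\to[0,1]$ be
smooth and non-increasing, equal to $1$ on $(-\infty,\tau-h]$ and to $0$ on $[\tau,\infty)$. Since $u$
is proper, $v=u+\lambda\varphi e^{-u}\chi(u)$ is admissible in \eqref{eq:weak}. For small $\lambda>0$,
with gradients and norms taken in $\tilde g$,
\[
  |\D v|\le\Big(1+\lambda\varphi e^{-u}\big(\chi'(u)-\chi(u)\big)\Big)|\D u|
  +\lambda e^{-u}\chi(u)|\D\varphi| .
\]
When this is inserted in \eqref{eq:weak}, the terms containing $\chi(u)|\D u|$ cancel. As $\chi'\le0$,
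what remains is
\[
  \int\varphi e^{-u}\,|\D(\chi(u))|\le\int e^{-u}\chi(u)\,|\D\varphi| .
\]
This inequality also holds for $g$, by \eqref{eq:metrics} on the left and because $\D\varphi$ is
supported in $B_L$ on the right. Now put $\psi=\varphi\chi(u)$, extended by zero. It has compact
support in $B_{2R}$, and $e^{\tau-u}\ge1$ on its support. Therefore
\[
  \int|\D\psi|\le e^\tau\!\int e^{-u}\Big(\varphi|\D(\chi(u))|+\chi(u)|\D\varphi|\Big)
  \le2e^\tau\!\int_{E_t}e^{-u}|\D\varphi|\le2e^\tau\,\frac{W(s)-W(s+h)}h .
\]
Since $\psi=1$ on $\{u\le\tau-h,\ r\ge s+h\}$, the claim follows from \eqref{eq:sob} as $h\to0$.
\ \ $\Box$

\medskip\noindent\textbf{Claim 2.} $I^n(R-s)^{n-1}\le C(n)\,e^t\,|W'(s)|$.

\smallskip\noindent\textit{Proof.} On $E_t$ we have $e^{-u}=e^{-t}+\int_u^te^{-\tau}d\tau$. By Fubini's
theorem and Claim 1,
\[
  W(s)=e^{-t}\big|E_t\cap\{r>s\}\big|+\int_{-\infty}^te^{-\tau}\big|E_\tau\cap\{r>s\}\big|\,d\tau
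  \le A\,|W'(s)|^{\frac n{n-1}},
\]
where $A=n\,e^{\frac t{n-1}}(2/I)^{\frac n{n-1}}$. Thus $-(W^{1/n})'\ge\frac1nA^{-\frac{n-1}n}$ almost
everywhere in $(\rho,R)$. Integrate over $(s,R)$ and use the last display once more:
\[
  R-s\le nA^{\frac{n-1}n}W(s)^{\frac1n}\le nA\,|W'(s)|^{\frac1{n-1}} .
\]
Raising this to the power $n-1$ proves the claim.\ \ $\Box$

\medskip
Choose $s\in(\rho,3\rho/2)$ at which $W$ is differentiable. Then $R-s\ge R/4$. Moreover,
$e^{-u}\le\rho^{1-n}$ and \eqref{eq:delta} give $|W'(s)|\le\rho^{1-n}P(B_s)\le C(n)$. By Claim 2,
\[
  \Theta(r(x))\le(2R)^{n-1}I(2R)^n\le C(n)e^t .
\]
We conclude by letting $t\downarrow u(x)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:general} and \ref{thm:isop}}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We first control $u_\rho$ near the pole. For $k\in\R$ consider
\[
  \zeta_k=(n-1)\log\frac r{1+kr},\qquad\text{for which}\qquad
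  H[\zeta_k]-|\D\zeta_k|=\Delta r-\frac{n-1}r+\frac{(n-1)k}{1+kr}.
\]
By \eqref{eq:delta}, the last expression is positive in $B_\delta\backslash\{o\}$ if $k\ge1$, and
negative there if $k=-1/\delta$. Proposition \ref{prop:key} bounds $u_\rho$ from below on $\p B_\delta$,
independently of $\rho$. So we can fix $k\ge1$, independent of $\rho$, with $\zeta_k\le u_\rho$ on
$\p B_\delta$. We also have $\zeta_k\le u_\rho\le\zeta_{-1/\delta}$ on $\p B_\rho$, and
$\zeta_{-1/\delta}\to+\infty$ at $\p B_\delta$. By Lemma \ref{lem:touch}, $u_\rho-\zeta_k$ has no
interior minimum in the annulus and $u_\rho-\zeta_{-1/\delta}$ has no interior maximum. Hence
\begin{equation}\label{eq:pole}
  \zeta_k\le u_\rho\le\zeta_{-1/\delta}\qquad\text{in }B_\delta\backslash B_\rho .
\end{equation}

On any compact subset of $M\backslash\{o\}$, the gradients of $u_\rho$ are bounded as $\rho\to0$, by
\ref{H1}. The functions themselves are then locally bounded, by \eqref{eq:pole} and the connectedness
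of $M\backslash\{o\}$. By Arzel\`a--Ascoli and \ref{H2}, a subsequence converges locally uniformly to a
weak IMCF $u$ on $M\backslash\{o\}$. Passing to the limit in \eqref{eq:pole} gives
$u-(n-1)\log r=O(r)$ at $o$, so $u$ is a core. Proposition \ref{prop:key} gives \eqref{eq:growth}, so
$u$ is proper.

If $v$ is another proper core, then $\{\min\{v,T\}>u+\eps\}\Subset M\backslash\{o\}$ for all $T\in\R$
and $\eps>0$. By \ref{H3} and \ref{H4} this set is empty. Thus $v\le u$, and $v=u$ by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isop}]
Since $I\ge c_I$, Theorem \ref{thm:general} applies with $\Theta(s)\ge c_I^ns^{n-1}$.
\end{proof}

\section{Manifolds with nonnegative Ricci curvature}

\subsection{The gradient estimate}

We recall the theorem on sums \cite[Theorem 3.2]{CIL}. Let $F,f$ be continuous near $0\in\R^n$, let
$\Lambda$ be smooth near $0\in\R^{2n}$, and let $F(\xi)-f(\eta)-\Lambda(\xi,\eta)$ have a local maximum
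at $0$. Put $S=D^2\Lambda(0)$. Then for each $\eps>0$ there are symmetric matrices $X,Y$ with
\begin{equation}\label{eq:sums}
  \begin{gathered}
  (D_\xi\Lambda(0),X)\in\overline J^{2,+}F(0),\qquad
  (-D_\eta\Lambda(0),Y)\in\overline J^{2,-}f(0),\\
  \begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le S+\eps S^2 .
  \end{gathered}
\end{equation}
Here $\overline J^{2,+}F(0)$ consists of the limits of $(D\zeta_j(\xi_j),D^2\zeta_j(\xi_j))$, where
$\xi_j\to0$ and $\zeta_j\in C^2$ touches $F$ from above at $\xi_j$. The set $\overline J^{2,-}$ is
defined by touching from below.

\begin{proposition}\label{prop:grad}
If $\Ric\ge0$ and $u$ is a proper IMCF core, then $e^{u/(n-1)}$ is $1$-Lipschitz. In particular,
\eqref{eq:grad} holds.
\end{proposition}

\begin{proof}
Fix $T\in\R$, and let $u_T=\min\{u,T\}$, a weak IMCF by \ref{H4}. Set $f=e^{u_T/(n-1)}$ and $f(o)=0$.
Then $f$ is continuous on $M$, and $f/r\to1$ at $o$. It is enough to show that
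\[
  Q(x,y)=\frac{f(x)}{f(y)+d(x,y)}\le1\qquad\text{for }(x,y)\ne(o,o).
\]
Suppose instead that $\sup Q>q>1$.

\medskip\noindent\textbf{Step 1: an interior maximum.}
The set $K=\{Q\ge q\}$ is compact. Indeed, on $K$ we have $f(y)+d(x,y)<e^{T/(n-1)}$, so $K$ is bounded
because $u$ is proper. It stays away from $(o,o)$, since $f/r\to1$ and $r(x)\le r(y)+d(x,y)$ give
$\limsup Q\le1$ there. Note that $x\ne o$ and $x\ne y$ on $K$.

As $\gamma\uparrow1$, the functions $f(x)^{\gamma-1}Q(x,y)$ converge to $Q$ uniformly on $K$. Hence, for
some $\gamma\in(0,1)$, their maximum $m$ over $K$ is attained at a point $(x_0,y_0)$ where $Q>q$, and
this point is interior to $K$. Put
\[
  F=f^\gamma/m,\qquad a=f(y_0)\ge0,\qquad \ell=d(x_0,y_0)>0 .
\]
Then $F(x)-f(y)-d(x,y)$ has a local maximum at $(x_0,y_0)$, and $F(x_0)=a+\ell$.

\medskip\noindent\textbf{Step 2: second variation.}
Let $\sigma:[0,\ell]\to M$ be a minimizing geodesic from $y_0$ to $x_0$, with a parallel orthonormal
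frame $e_1,\dots,e_n=\sigma'$. The frame defines normal coordinates $\xi$ at $x_0$ and $\eta$ at $y_0$.
Let $\Lambda(\xi,\eta)$ be the length of the curve
\[
  s\mapsto\exp_{\sigma(s)}\sum_{i=1}^n\Big(\tfrac s\ell\,\xi_i+\big(1-\tfrac s\ell\big)\eta_i\Big)e_i(s),
  \qquad s\in[0,\ell].
\]
Near $0$, the function $\Lambda$ is smooth and $\Lambda\ge d$, with equality at $0$. So
\eqref{eq:sums} applies, with $D_\xi\Lambda(0)=-D_\eta\Lambda(0)=e_n$. For $i<n$, the vector
$V_i=((a+\ell)e_i,\,ae_i)$ corresponds to the variation field $(a+s)e_i(s)$. The second variation
formula gives
\[
  \sum_{i<n}S(V_i,V_i)=(n-1)\ell-\int_0^\ell(a+s)^2\,\Ric(\sigma',\sigma')\,ds\le(n-1)\ell .
\]
Write $\tr'X=\sum_{i<n}X_{ii}$. Evaluating \eqref{eq:sums} on the vectors $V_i$, we find
\begin{equation}\label{eq:upper}
  (a+\ell)^2\tr'X-a^2\tr'Y\le(n-1)\ell+C\eps,
\end{equation}
where $C$ does not depend on $\eps$.

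\medskip\noindent\textbf{Step 3: the equation.}
If $\zeta$ touches $F$ from above at a point near $x_0$ where $\D\zeta\ne0$, then
$\frac{n-1}\gamma\log(m\zeta)$ touches $u_T$ from above. Lemma \ref{lem:touch} gives
$H[\zeta]\ge\frac{n-1}\gamma|\D\zeta|/\zeta$ at that point. In our coordinates, $H[\zeta]$ is a
continuous function of $(\xi,D\zeta,D^2\zeta)$ where $D\zeta\ne0$, and its value at $(0,e_n,X)$ is
$\tr'X$. Therefore
\[
  \tr'X\ge\frac{n-1}{\gamma(a+\ell)} .
\]
If $y_0\ne o$, the same reasoning from below gives $\tr'Y\le(n-1)/a$. If $y_0=o$, then $a=0$. In both
cases $a^2\tr'Y\le(n-1)a$. Inserting these bounds in \eqref{eq:upper} and letting $\eps\to0$ yields
$(a+\ell)/\gamma\le a+\ell$. This contradicts $\gamma<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ric}}

\begin{proof}
Taking $t=s$ in \eqref{eq:rd} shows that $\CR\le1$. We have $|B_R|\ge|B_1|R^n$ for $R\le1$ by
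Bishop--Gromov, and $|B_R|\ge\CR|B_1|R^b$ for $R\ge1$ by \eqref{eq:rd}. Lemma \ref{lem:ball} then gives
\[
  \Theta(s)\ge c(n)\inf_{R\ge s}\frac{|B_R|}R\ge c(n)\,\CR\,|B_1|\,\min\{s^{n-1},s^{b-1}\}.
\]
As $b>1$, Theorem \ref{thm:general} provides the unique proper core and both growth estimates.
Proposition \ref{prop:grad} gives \eqref{eq:grad}.
\end{proof}

\begin{remark}
Condition \eqref{eq:rd} served only to bound $|B_R|/R$ from below. The same proof shows that if
$\Ric\ge0$ and $|B_R|/R\to\infty$, then there is a unique proper core, which satisfies \eqref{eq:grad}
and
\[
  u(x)\ge\log\inf_{R\ge r(x)}\frac{|B_R|}R-C(n).
\]
Superlinear volume growth is necessary for a proper flow to exist, as noted in the introduction of
\cite{Xu}.
\end{remark}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations
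on manifolds and lower bounds for the first eigenvalue}, Anal. PDE \textbf{6} (2013), 1013--1024.

\bibitem{AX} B. Andrews and C. Xiong, \emph{Gradient estimates via two-point functions for elliptic
equations on manifolds}, Adv. Math. \textbf{349} (2019), 1151--1197.

\bibitem{BK} Z. M. Balogh and A. Krist\'aly, \emph{Sharp isoperimetric and Sobolev inequalities in
spaces with nonnegative Ricci curvature}, Math. Ann. \textbf{385} (2023), 1747--1773.

\bibitem{BMRSX} L. Benatti, L. Mari, M. Rigoli, A. G. Setti and K. Xu, \emph{Proper solutions of the
$1/H$-flow and the Green kernel of the $p$-Laplacian}, arXiv:2512.14591.

\bibitem{CL} W.-C. Chen and C.-K. Lien, \emph{Local regularity and $p$-harmonic approximation for weak
inverse mean curvature flow}, arXiv:2611.10533.

\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann and M. Schmuckenschl\"ager, \emph{A Riemannian
interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. \textbf{146} (2001), 219--257.

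\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of
second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{DWZ} X. Dai, G. Wei and Z. Zhang, \emph{Local Sobolev constant estimate for integral Ricci
curvature bounds}, Adv. Math. \textbf{325} (2018), 1--33.

\bibitem{FGP} M. Fogagnolo, G. Gatti and A. Pluda, \emph{Scalar curvature, Inverse Mean Curvature Flow
for continuous metrics and applications}, arXiv:2612.04138.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian
Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{KN} B. Kotschwar and L. Ni, \emph{Local gradient estimates of $p$-harmonic functions,
$1/H$-flow, and an entropy formula}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 1--36.

\bibitem{MRS} L. Mari, M. Rigoli and A. G. Setti, \emph{On the $1/H$-flow by $p$-Laplace approximation:
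new estimates via fake distances under Ricci lower bounds}, Amer. J. Math. \textbf{144} (2022),
779--849.

\bibitem{Moser} R. Moser, \emph{The inverse mean curvature flow and $p$-harmonic functions}, J. Eur.
Math. Soc. \textbf{9} (2007), 77--83.

\bibitem{Sturm} K.-T. Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math.
\textbf{196} (2006), 133--177.

\bibitem{Xu} K. Xu, \emph{Isoperimetry and the properness of weak inverse mean curvature flow}, Calc.
Var. Partial Differential Equations \textbf{63} (2024); arXiv:2307.00725.

\end{thebibliography}
\end{document}
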